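\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\KO}{\widetilde{KO}}

\begin{document}

\thispagestyle{empty}
\begin{center}\LARGE
{\bf Unwinding the Second D-String:\\
Charges and S-Duality in Type O String Theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 0.8cm
\vskip 0.8cm

\begin{abstract}
The $SO(32)\times SO(32)$ orientifold of the type 0B string, type O theory,
is conjectured to be S-dual to the bosonic string on the $SO(32)$ lattice,
although it has a second 2-form and lacks the bi-adjoint scalars of the
bosonic theory. These two discrepancies are shown to be related. On any
closed manifold of dimension at most ten, and for a fixed bundle on the
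anti-9-branes, two gauge fields can be deformed into one another in the
bosonic theory, using the scalars, if and only if their K-theory charges
differ by $D$-strings that couple to the second 2-form. In flat space the
deformation is constructed explicitly. If the duality holds, the second
2-form must therefore be Higgsed without any discrete remnant, and the
charges of the gauge fields that survive this are exactly those of the
bosonic string. In particular, the instanton particle of the bosonic theory
is not topologically stable.
\end{abstract}

\newpage

\section{Introduction}

Most tests of string duality rest on quantities that are protected by
supersymmetry. In its absence masses and couplings cannot be followed to
strong coupling, and one has to rely on discrete data, such as gauge groups,
anomalies and conserved charges. These can only change at a phase transition.
A comparison of such data may therefore support a duality, and it may also
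reveal which transitions have to occur on the way.

One of the oldest non-supersymmetric dualities is due to Bergman and
Gaberdiel \cite{BG}. It concerns the orientifold of type 0B with gauge group
$SO(32)\times SO(32)$ \cite{BS}, which we call type O as in \cite{BG}.
Following the reasoning of \cite{PW}, they found that one of its $D$-strings
carries the world-sheet fields of the 26-dimensional bosonic string
compactified on the $SO(32)$ lattice, and proposed that the two theories are
S-dual. They also pointed out two mismatches. Type O has a second 2-form, and
the bosonic theory has massless scalars in the bi-adjoint representation, the
Narain moduli.

The proposal has since passed further tests. Type O contains a particle in
the bi-spinor representation \cite{Mich}, the global forms of the gauge groups
agree \cite{FLLR,LR}, and so do the Bianchi identities of the 2-form which is
common to both theories \cite{BDW}. Mechanisms that would remove the two
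mismatches were proposed in \cite{Web}. It was stressed there that a massless
2-form can only disappear at a transition, by a Higgs mechanism or by some
other kind of decoupling. Most recently, the stable particles of type O were
matched with bosonic string states, with the instanton particle associated to
$\pi_8(SO(32))$, and with their bound state \cite{BDW}.
\smallskip

In this paper we compare the topological charges of the gauge fields in the
two theories, on an arbitrary spacetime and including torsion. We denote by
$D1^-$ the string that becomes the bosonic string, and by $D1^+$ the string
that couples to the second 2-form. Let $X$ be a closed smooth manifold of
dimension at most ten, and let $P$ and $P'$ be two gauge bundles on $X$ which
induce the same bundle on the anti-9-branes. We shall prove that the following
statements are equivalent.
\begin{enumerate}
\item[(i)] In the bosonic theory $P$ can be deformed into $P'$, if the Narain
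moduli are allowed to vary during the deformation.
\item[(ii)] $P$ and $P'$ have the same five-brane charge
$\lambda\in H^4(X,\Z)$.
\item[(iii)] The K-theory charges of $P$ and $P'$ in type O differ by the
charge of $D1^+$ strings on a framed submanifold of codimension eight.
\end{enumerate}
Statement (iii) refers to bundles with vector structure; the equivalence of
(i) and (ii) holds without this restriction. Every K-theory charge that a
gauge field can carry is obtained by varying the bundle on the 9-branes alone,
so no charge is lost by fixing the other bundle.

Thus the scalars that are missing in type O destroy the charge of the 2-form
that is missing in the bosonic theory, and they destroy no other charge. This
determines what the transition has to be. It is not enough that the second
2-form decouples, or that its gauge symmetry is broken to a finite group; a
single $D1^+$ string must be able to end. Conversely, once it can end, the
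remaining charges agree with those of the bosonic string on every $X$. The
result also corrects the identification of stable particles mentioned above,
since the instanton particle can be unwound.

The mechanism is a finite excursion in moduli space to a point of enhanced
symmetry, at which the relevant homotopy groups become trivial. Several of its
ingredients are known. The violation of instanton charges in a larger gauge
group is discussed in general in \cite{CW}; the enhancement of
$SO(2k)\times U(1)$ to $E_{k+1}$ is familiar from nine-dimensional
superstrings \cite{Gins,Seib}; and the use of the vanishing homotopy groups of
$E_8$ goes back to \cite{WitTop}. Our explicit construction starts from the
instanton of \cite{GKS}. It is related in spirit to the open heterotic strings
of \cite{Pol}, and to the use of triality in \cite{FK}.
\smallskip

The plan of the paper is the following. In section~2 we review the charges of
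type O, define the deformations of the bosonic theory that enter (i), and show
that they conserve $\lambda$. In section~3 we unwind the $D1^+$ string, first
explicitly in flat space, and then on a general manifold. The consequences for
the strong coupling limit are derived in section~4, and section~5 contains our
conclusions. Three appendices supply the topological and lattice-theoretic
details.

\section{The Charges of the Two Theories}

Throughout we consider the usual perturbative vacua, in which the tachyons sit
at the extremum of their potential. We work with the identity component of the
gauge group.

\subsection{Review of type O string theory}

The $D$-branes of the type 0B orientifold come in two types, with two
independent sets of charges in real K-theory \cite{BG2,DMS,KPT}. Type O
contains 32 9-branes and 32 anti-9-branes of the same type, which we call
$+$.\footnote{The opposite convention is used in \cite{BDW}.} The $D1^-$ string
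carries eight scalars, together with 32 left-moving and 32 right-moving
fermions, while the $D1^+$ string carries only the scalars \cite{BG}. The gauge
group is \cite{FLLR}
\begin{equation}\label{G}
G=\bigl(Spin(32)_L\times Spin(32)_R\bigr)/Z\,,
\end{equation}
where $Z=\Z_2\times\Z_2$ is the diagonally embedded center. The subgroup
$N=Spin(32)_L$ is normal, with quotient $PSO(32)$, and the diagonal subgroup of
$G$ maps isomorphically onto this quotient.

A $G$-bundle $P$ on $X$ therefore determines a $PSO(32)$-bundle $Q=P/N$, the
bundle on the anti-9-branes. We say that $P$ has vector structure if $Q$ lifts
to an $SO(32)$ vector bundle $V_R$. Once such a lift has been fixed, $P$ also
determines a vector bundle $V_L$ on the 9-branes, with $w_2(V_L)=w_2(V_R)$. The
R-R charge of the gauge field is \cite{WitK}
\begin{equation}\label{xi}
\xi(P)=[V_L]-[V_R]\in\KO(X)\,,
\end{equation}
and it is a charge of type $+$. Since $32>\dim X$, every class with
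$w_1=w_2=0$ is of the form (\ref{xi}), for any given $V_R$. In flat space the
gauge fields thus carry the charges
\begin{center}
\begin{tabular}{|l||c|c|c|c|}
\hline
$X$ & $S^4$ & $S^8$ & $S^9$ & $S^{10}$\\ \hline\hline
$\KO(X)$ & $\Z$ & $\Z$ & $\Z_2$ & $\Z_2$\\ \hline
brane & $D5^+$ & $D1^+$ & $D0^+$ & $D(-1)^+$\\ \hline
\end{tabular}
\end{center}
where $X$ is the compactified transverse space. If $\sigma$ generates
$\KO(S^8)$, the last two entries are generated by the pull-backs of $\sigma$
under the Hopf elements $\eta\in\pi_9(S^8)$ and $\eta^2\in\pi_{10}(S^8)$
\cite{ABS}.

The first two charges are visible in the Wess-Zumino couplings
\cite{DMS,BDW}. The five-brane charge is the magnetic source of the 2-form
$C_2^-$ which couples to $D1^-$. The second 2-form $C_2^+$ has no magnetic
source, but its dual field strength obeys
\begin{equation}\label{Gauss}
dF_7=\ch_4(V_L)-\ch_4(V_R)+\dots+\delta(D1^+)\,.
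\end{equation}
Here $\ch_4$ is the 8-form in the Chern character of the complexified bundle,
and the dots denote terms that involve the curvature of spacetime.

\subsection{The bosonic string and its moduli}

The bosonic theory is defined by the even self-dual lattice
\begin{equation}\label{Lambda}
\Lambda=\{(p_L;p_R)\in D_{16}^*\oplus D_{16}^*\ :\ p_L-p_R\in D_{16}\}\,,
\qquad p^2=p_L^2-p_R^2\,.
\end{equation}
A point $\Pi$ of the Narain moduli space is a choice of a positive 16-plane
$\Pi_L\subset\Lambda\otimes\R$, with orthogonal complement $\Pi_R$ \cite{Nar}.
The gauge group $K(\Pi)$ has the maximal torus
$T=\mathrm{Hom}(\Lambda,U(1))$. Its roots are the vectors of
$\Lambda\cap\Pi_L$ with $p^2=2$, and those of $\Lambda\cap\Pi_R$ with
$p^2=-2$. The splitting displayed in (\ref{Lambda}) is the point $\Pi_0$ of
\cite{BG}, and $K(\Pi_0)=G$. Since the two theories have the same gauge group,
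they have the same gauge bundles.

They do not have the same deformations. Suppose that certain roots remain roots
along a path in moduli space, and let $L$ be the group generated by them and by
$T$. Then $L$ is a symmetry of every world-sheet theory on the path. In a
region of spacetime where the gauge bundle reduces to $L$, the moduli are free
to move along the path, and wherever they have reached its endpoint $\Pi$, the
gauge field may take values in all of $K(\Pi)$.

To make this precise, consider a finite graph whose vertices are points
$\Pi_i$, one of them being $\Pi_0$, and whose edges $e$ are paths with unbroken
groups $L_e$. We glue classifying spaces along the inclusions of the groups,
\begin{equation}\label{M}
\mathcal{M}=\Bigl(\coprod_i BK(\Pi_i)\ \sqcup\ \coprod_e BL_e\times[0,1]\Bigr)
\Big/\sim\,.
\end{equation}
Up to homotopy, a map into $\mathcal{M}$ is a configuration of gauge fields and
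moduli of the kind just described. We say that $P$ can be {\it deformed} into
$P'$ if, for some graph, they are the boundary values of such a configuration
on $X\times[0,1]$. This is the meaning of (i). As usual in the classification
of topological charges, the interpolating configuration is not required to
solve the equations of motion.

\subsection{The five-brane charge}

For a compact connected Lie group $K$ with maximal torus $T$ and Weyl group
$W$, restriction defines an isomorphism \cite[Theorem 6]{Hen}
\begin{equation}\label{H4}
H^4(BK,\Z)\cong H^4(BT,\Z)^W\,.
\end{equation}
In our case $H^4(BT,\Z)$ is the group of integer-valued quadratic forms on
$\Lambda^*=\Lambda$. The form $\frac12p^2$ is invariant under the reflection in
any root, and hence defines a class $\lambda$ for each of the groups $K(\Pi_i)$
and $L_e$. For a $G$-bundle with vector structure it is
\begin{equation}\label{lambda}
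\lambda(P)=\tfrac12\,p_1(V_L-V_R)\,.
\end{equation}
This is the class that appears in the Bianchi identity of the Kalb-Ramond field
strength $H$. In a background without five-branes it has to vanish.

By the injectivity of (\ref{H4}), the classes of $K(\Pi_i)$ restrict to those
of $L_e$. The Mayer-Vietoris sequence then shows that they are the restrictions
of one class on $\mathcal{M}$. Pulling it back to $X\times[0,1]$ we find
$\lambda(P)=\lambda(P')$, so that (i) implies (ii). For the same reason a
solution of the Bianchi identity on $X\times\{0\}$ extends over
$X\times[0,1]$, and the Kalb-Ramond field does not obstruct any deformation.

The equivalence of (ii) and (iii) is a statement about K-theory, and is proved
in appendix~B. It remains to show that (ii) implies (i).

\section{Unwinding the $D1^+$ String}

\subsection{A path in moduli space}

The vector
\begin{equation}\label{v}
v=\Bigl((\tfrac12)^{15},-\tfrac32\,;\ (\tfrac12)^{16}\Bigr)
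\end{equation}
lies in $\Lambda$, and has $v_L^2=6$, $v_R^2=4$, so that $v^2=2$. At $\Pi_0$ it
is the charge of a massive vector particle in the bi-spinor class. We want to
make this particle massless while keeping a subgroup $Spin(2k)\subset N$
unbroken, where $4\le k\le7$.

Let $D_k$ be the root system supported on the first $k$ left-moving
coordinates. We write $v=s+u$, where $s=((\frac12)^k,0,\dots,0)$, so that $u$
is orthogonal to $D_k$ and
\begin{equation}
u_L^2=6-\frac k4\,,\qquad u_R^2=4\,,\qquad u^2=2-\frac k4>0\,.
\end{equation}
Let $n_L$ and $n_R$ be the unit vectors along $u_L$ and $u_R$. We define
$\Pi(\beta)$ by boosting $\Pi_0$ in the plane that they span, replacing $n_L$
by $\cosh\beta\,n_L+\sinh\beta\,n_R$. The modulus $\beta$ is a single component
of the bi-adjoint scalar, with vertex operator
$(n_L\cdot\partial X)(n_R\cdot\bar\partial X)$. The boost fixes the roots of
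$D_k$, and the group
\begin{equation}
L_k=Spin(2k)\cdot T
\end{equation}
is therefore unbroken for all $\beta$.

The vector $u$, and with it $v$, becomes purely left-moving when
$\tanh\beta=|u_R|/|u_L|$, that is, at $\beta=\beta_k$ with
\begin{equation}\label{beta}
\sinh\beta_k=\frac{4}{\sqrt{8-k}}\,.
\end{equation}
At this point $v$ is a root. It is orthogonal to the simple roots
$e_i-e_{i+1}$ of $D_k$, and has inner product $1$ with $e_{k-1}+e_k$. Adjoining
$-v$ thus attaches a new node to a spinor node of the Dynkin diagram, and we
obtain
\begin{center}
\begin{tabular}{|l||c|c|c|c|}
\hline
unbroken on the path & $D_4$ & $D_5$ & $D_6$ & $D_7$\\ \hline
at the endpoint & $D_5$ & $E_6$ & $E_7$ & $E_8$\\ \hline
$\sinh\beta_k$ & $2$ & $4/\sqrt3$ & $2\sqrt2$ & $4$\\ \hline
\end{tabular}
\end{center}
We denote by $K_k\subset K(\Pi(\beta_k))$ the group generated by $T$ and the
root system in the second row. Only the cases $k=4$ and $k=7$ will be needed.

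\subsection{Flat spacetime}

For $k=4$ the new roots are $\pm(w+u)$, where $w$ runs over the weights of the
spinor ${\bf 8}_s$ of $Spin(8)\subset N$. On the other hand, under the standard
subgroup $Spin(8)\subset Spin(10)$ the additional generators transform as
vectors. The two descriptions of $Spin(8)$ therefore differ by triality: the
representation ${\bf 8}$ that is contained in the ${\bf 10}$ of $Spin(10)$ is a
spinor for the 9-branes, and the ${\bf 8}$ that is contained in the ${\bf 32}$
is a spinor for $Spin(10)$.

Let us take as gauge field the spin connection $\omega^{ab}$ of the unit sphere
$S^8$, embedded in the standard way in $Spin(10)$. On the 9-branes it defines
the bundle
\begin{equation}
V_L=S^+\oplus\R^{24}\,,
\end{equation}
where $S^\pm$ are the spinor bundles of $S^8$, and we take $V_R$ to be trivial.
This is the instanton of \cite{GKS}. In terms of the Chern roots $x_i$ of the
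tangent bundle,
\begin{equation}
\ch(S^+)\pm\ch(S^-)=\prod_{i=1}^4\bigl(e^{x_i/2}\pm e^{-x_i/2}\bigr)\,.
\end{equation}
For the upper sign this equals $16$, since the Pontryagin classes of $S^8$
vanish, and for the lower sign it is the Euler class, whose integral is $2$.
Hence $\int\ch_4(S^+)=1$ for a suitable orientation. The instanton has charge
$\xi=\sigma$, that of one $D1^+$ string.

At $\beta=\beta_4$ we can use the $Spin(9)\subset Spin(10)$ connection
\begin{equation}\label{As}
A^{ab}=\omega^{ab}\,,\qquad A^{a9}=-A^{9a}=\tau\,e^a\,,\qquad 0\le\tau\le1\,,
\end{equation}
where $e^a$ is the vielbein of $S^8$. The torsion vanishes and the curvature is
$R^{ab}=e^a\wedge e^b$, so the field strength on $S^8\times[0,1]$ is
\begin{equation}\label{Fs}
F^{ab}=(1-\tau^2)\,e^a\wedge e^b\,,\qquad F^{a9}=d\tau\wedge e^a\,.
\end{equation}
At $\tau=1$ the connection on $S^8$ is flat. Furthermore $\tr\,F\wedge F$
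vanishes identically, so that we may set $H=0$ throughout.

To obtain a localized process, let $f:\R^d\to S^8$ be a smooth map that is
constant for $|x|\ge\rho$, and pull back (\ref{As}) by $f$. The resulting gauge
field vanishes outside the ball $|x|\le\rho$ for every $\tau$. Let $\chi$ be a
smooth function with values in $[0,1]$, equal to $1$ on the ball and to $0$ for
$|x|\ge2\rho$. We proceed in three stages.
\begin{enumerate}
\item At $\tau=0$, increase the modulus from $0$ to $\beta_4\,\chi(x)$. This is
allowed since the gauge field lies in $Spin(8)\subset L_4$.
\item Increase $\tau$ from $0$ to $1$. The new gauge bosons are only excited
inside the ball, where they are massless.
\item The connection is now flat, and as $\R^d$ is simply connected it is
removed by passing to a parallel frame. This frame can be chosen to agree with
the original one outside the ball. Finally, decrease the modulus to $0$.
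\end{enumerate}
The final state is the vacuum, and nothing has changed for $|x|\ge2\rho$. All
gradients can be made small in string units by taking $\rho$ large and the
process slow.

The initial charge is $f^*\sigma$. Choosing $f$ to be a map of degree one for
$d=8$, and to represent $\eta$ and $\eta^2$ for $d=9$ and $d=10$, we have
unwound the gauge fields that carry $D1^+$, $D0^+$ and $D(-1)^+$ charge. For
$d=8$ we may also regard the parameter of the deformation as the coordinate
along the string. We then obtain a smooth configuration in which the string
{\it ends}, and the energy associated with the endpoint is finite.

\subsection{General spacetimes}

In general the background gauge field need not leave any $Spin(8)$ unbroken,
and the moduli cannot be turned on everywhere. We shall see that it is enough
to turn them on near a complex of dimension two, where the background can be
made abelian. We now take $k=7$. The $E_8$ lattice is unimodular, so it splits
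off from $\Lambda$, and
\begin{equation}
K_7=E_8\times U(1)^{24}\,.
\end{equation}

Choose a handle decomposition of $X$, ordered by index. Let $X_7$ be the union
of the handles of index at most seven, and $Y$ the union of the remaining ones.
Then $Y$ is obtained from $\partial Y$ by attaching cells of dimension $8$, $9$
and $10$. Reading the handles backwards, $Y$ has the homotopy type of a complex
of dimension at most two. We write $Y^+$ for the union of $Y$ with a collar of
$\partial Y$ in $X_7$. We shall use repeatedly that a section of a fiber bundle
extends over a cell of dimension $j$ if $\pi_{j-1}$ of the fiber vanishes
\cite{Steen}.

Suppose now that $P$ and $P'$ induce the same bundle $Q$, and that
$\lambda(P)=\lambda(P')$. It is shown in appendix~A that there is then an
isomorphism
\begin{equation}\label{iso}
P|_{X_7}\cong P'|_{X_7}
\end{equation}
which covers the identity of $Q$. The two bundles thus differ only on $Y$.

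Next we reduce both of them to $L_7$ on $Y^+$. The flag manifold $G/T$ is
simply connected, and $Y^+$ is homotopy equivalent to a 2-complex, so $P$
reduces there to $T$. This defines a reduction $R$ to $L_7$, which we transport
by (\ref{iso}) to a reduction of $P'$ on the collar. To extend the latter over
$Y$, note that $L_7$ contains the center of $G$, and that
\begin{equation}
G/L_7=\mathcal{F}_L\times\mathcal{F}_R\,,\qquad
\mathcal{F}_L=\frac{SO(32)}{SO(14)\times SO(2)^9}\,,\qquad
\mathcal{F}_R=\frac{SO(32)}{SO(2)^{16}}\,.
\end{equation}
A reduction is therefore a pair of sections, of the associated bundles with
fibers $\mathcal{F}_L$ and $\mathcal{F}_R$. The second of these bundles depends
only on $Q$, and we use the same section for $P'$ as for $P$. As for the first,
$\mathcal{F}_L$ is the quotient of the 13-connected Stiefel manifold
$SO(32)/SO(14)$ by the free action of a torus, and hence
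\begin{equation}
\pi_i(\mathcal{F}_L)=0\qquad\mbox{for }3\le i\le13\,.
\end{equation}
The section thus extends over the cells of dimension $8$, $9$ and $10$. We
obtain an $L_7$-reduction $R'$ of $P'$ on $Y^+$, which is identified with $R$
on the collar.

Now extend the structure groups of $R$ and $R'$ to $K_7$. The isomorphisms
between the resulting bundles are the sections of a bundle with fiber $K_7$,
and we are given a section on the collar. Since \cite{BoS}
\begin{equation}
\pi_i(E_8)=0\qquad\mbox{for }4\le i\le14\,,
\end{equation}
the groups $\pi_7$, $\pi_8$ and $\pi_9$ of $K_7$ vanish, and this section
extends over $Y$. In other words,
\begin{equation}\label{isoK}
R\times_{L_7}K_7\ \cong\ R'\times_{L_7}K_7
\end{equation}
by an isomorphism which agrees with (\ref{iso}) on the collar.

We can now describe the deformation. Choose connections on $P$ and $P'$ which
agree on $X_7$, and which on $Y^+$ are connections on $R$ and $R'$. Let $\chi$
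be a smooth function with values in $[0,1]$, equal to $1$ on $Y$ and supported
in the interior of $Y^+$. First increase the modulus from $0$ to
$\beta_7\,\chi$, using the reduction $R$. Then identify the $K_7$-bundles by
(\ref{isoK}), and interpolate linearly between the two connections. Their
difference is supported in $Y$, where the gauge symmetry contains $K_7$.
Finally decrease the modulus to $0$, using the reduction $R'$. This deforms $P$
into $P'$, and proves that (ii) implies (i).

The argument has not used a vector structure. In particular, we may take for
$P'$ the bundle that is obtained from $Q$ by the diagonal embedding of
$PSO(32)$ in $G$. It has $\lambda(P')=0$, because $\frac12p^2$ vanishes on the
diagonal torus. It also describes identical gauge fields on the branes and the
anti-branes, and therefore has no R-R tadpole. We conclude that {\it every
gauge background that is consistent in the bosonic theory can be deformed into
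one that is tadpole-free in type O.} This would be false without the Narain
moduli. For example, the instanton on $S^8$ satisfies the Bianchi identity of
the bosonic string, but violates (\ref{Gauss}) unless an anti-$D1^+$ string is
added.

\section{The strong coupling limit}

The results obtained so far concern the two weakly coupled theories separately,
and do not assume any duality. To draw conclusions about the strong coupling
limit of type O we make two assumptions. The first is that the gauge algebra
$so(32)\oplus so(32)$ remains unbroken as the coupling is increased. The second
is that the limit is described by the perturbation theory of a critical closed
string in ten flat dimensions. We assume nothing about the path in between; in
particular, the singlet tachyon may vary along it, as in \cite{Web}.

It is shown in appendix~C that there are then only two candidates, the bosonic
string on $\Lambda$ and on $D_{16}^+\oplus D_{16}^+$, and that the construction
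of section~3.2 applies to both.

Suppose that the $D1^+$ charge were conserved at all couplings, either exactly
or modulo some integer $m\ge2$. This is the case if $C_2^+$ remains massless,
however weakly it couples, and also if its gauge symmetry is broken to $\Z_m$.
The charge can then be measured far from the string, as a flux or as an
Aharonov-Bohm phase. A large instanton is made of massless gauge fields, and so
exists at every coupling. Its charge is discrete, and by (\ref{Gauss}) it is
equal to one. However, in the limiting theory the instanton is turned into the
vacuum by a process that changes nothing at large transverse distances. This is
a contradiction.

One may ask whether the charge could be carried away by something that does not
appear in the classical configuration. This can happen in theories with
fermions, by spectral flow, but the perturbative spectrum of the bosonic string
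contains none. Non-perturbative objects are not produced either, since the
process is slow and takes place in a compact region of moduli space, at
arbitrarily weak coupling. A potential for the moduli does not affect the
argument, as it only adds a finite amount of energy per unit length. We should
also mention that no such contradiction arises for the duality between the
type I and heterotic theories in ten dimensions, where there are no Narain
moduli.

It follows that {\it no weakly coupled closed string with this gauge algebra is
in the same phase as type O, and beyond the transition a single $D1^+$ string
can end.} This is the defining property of the phase in which $C_2^+$ is
completely Higgsed. The need for a transition was inferred in \cite{Web} from
the absence of the second 2-form in the perturbative spectrum. The present
argument also excludes that the 2-form survives in a decoupled or
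non-perturbative sector with its charge still conserved, and it excludes a
discrete remnant.

We can now ask whether this transition is sufficient. If $D1^+$ strings can
end, then any $D1^+$ world-sheet can be removed, and the charge of a gauge
field is its K-theory class modulo the classes of such world-sheets. By the
equivalence of (i) and (iii),
\begin{equation}\label{match}
\frac{\{\xi\in\KO(X):\ w_1(\xi)=w_2(\xi)=0\}}{\{D1^+\mbox{ charges}\}}
\ \cong\
\frac{\{G\mbox{-bundles with given }V_R\}}
{\{\mbox{deformations in the bosonic theory}\}}\,.
\end{equation}
The left-hand side is computed in type O, and the right-hand side in the
bosonic string. They agree for every $X$, including torsion, and both are
detected by $\lambda$. No further charge of the gauge fields has to be removed,
and none is removed that the bosonic theory conserves.

In flat space only the five-brane charge is left. In particular the instanton
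particle, which is identified with the $D0^+$ brane in \cite{BDW}, is not
protected by topology. If it exists in the bosonic theory it is at best
metastable, and the same applies to its bound state with the bi-spinor
particle. This is in agreement with (\ref{match}), since the $D0^+$ charge is
that of a loop of $D1^+$ string with non-trivial framing. The stability of the
bi-spinor particle itself is not affected.

Finally, let us explain why these effects are not seen in the effective action
around $\Pi_0$. As long as one only includes the gauge fields of $G$ and their
Higgs fields, there is a $G$-bundle on all of spacetime, and its topological
class cannot change. The unwinding needs gauge bosons which are massive at
$\Pi_0$ and lie in the bi-spinor class. From the point of view of type O these
are excitations of the particle found in \cite{Mich}.

\section{Conclusions}

We have determined which topological charges of the gauge fields are conserved
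in the bosonic string on the $SO(32)$ lattice, and compared them with the
K-theory charges of type O. On any closed manifold of dimension at most ten the
two differ precisely by the charges of the $D1^+$ string. These are unwound by
the bi-adjoint scalars, so that the two mismatches of \cite{BG} are not
independent: a theory in which the scalars can reach the point
$\sinh\beta=2$ cannot have an unbroken second 2-form with the coupling
(\ref{Gauss}). If the duality holds, the bosonic string describes the phase of
type O in which this 2-form is completely Higgsed, and in this phase the charges
match.

Such a transition is natural only for type O among the
$(SO(32-n)\times SO(n))^2$ theories of \cite{BS}. A St\"uckelberg mass for a
2-form $C_2$ requires a gauge-invariant combination $C_2-dA$, and hence a field
strength that is closed. This is true of $C_2^+$ in type O. For
$2\le n\le30$, on the other hand, every linear combination of the two 2-forms
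has a non-trivial Bianchi identity \cite{DMS}.

We have not proved the duality itself. In particular, we have not shown that
the transition takes place dynamically, nor determined the masses of the Narain
moduli at finite coupling. It would also be interesting to extend the
comparison to the disconnected part of the gauge group, and to the related
duality for the type 0A orientifold \cite{DMS,BDW}.

\appendix
\section*{Appendix}

We collect here the arguments that were omitted in the main text. Besides
(\ref{H4}) and elementary obstruction theory \cite{Steen}, we use that the
homotopy groups of $Spin(32)$ are in the stable range \cite{Bott},
\begin{equation*}
\pi_i(Spin(32))=0,\,0,\,0,\,\Z,\,0,\,0,\,0,\,\Z,\,\Z_2,\,\Z_2
\qquad\mbox{for }i=0,\dots,9\,.
\end{equation*}
In particular $BSpin(32)$ is 3-connected, and $H^4(BSpin(32),\Z)=\Z$ is
generated by $\frac12p_1$.

\section{The obstruction in degree four}

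Let $P$ and $P'$ be $G$-bundles with the same quotient $Q$. The isomorphisms
that cover the identity of $Q$ are the sections of a bundle with fiber
$N=Spin(32)$. The first obstruction to the existence of a section is a class
\begin{equation}
o(P,P')\in H^4\bigl(X,\pi_3(N)\bigr)=H^4(X,\Z)\,,
\end{equation}
where the coefficients are untwisted since the structure group is connected. We
claim that, with a suitable choice of sign,
\begin{equation}\label{obs}
o(P,P')=\lambda(P')-\lambda(P)\,.
\end{equation}

It is enough to check this universally. The pair $(P,P')$ is a bundle for the
fiber product $\widehat G=G\times_{PSO(32)}G$. Projection onto the first factor
defines a fibration $BN\to B\widehat G\to BG$, which has the diagonal as a
section. As $BN$ is 3-connected, the Serre spectral sequence gives an exact
sequence
\begin{equation}
0\longrightarrow H^4(BG,\Z)\longrightarrow H^4(B\widehat G,\Z)
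\longrightarrow H^4(BN,\Z)\,.
\end{equation}
A class in $H^4(B\widehat G,\Z)$ is therefore determined by its restrictions to
the section and to the fiber. On the section $P=P'$, and both sides of
(\ref{obs}) vanish. On the fiber $P$ is trivial and $P'$ is induced from the
universal $Spin(32)$-bundle. The left-hand side is then the first obstruction
to trivializing this bundle, which is the generator $\frac12p_1$. The
right-hand side is also $\frac12p_1$, by the definition of $\lambda$. This
proves (\ref{obs}).

If $\lambda(P)=\lambda(P')$, an isomorphism thus exists on the 4-skeleton. It
extends over the cells of dimension $5$, $6$ and $7$, since $\pi_4$, $\pi_5$
and $\pi_6$ of $N$ vanish. This is (\ref{iso}).

\section{K-theory and framed world-sheets}

In this appendix we fix $V_R$, and prove that (ii) and (iii) are equivalent.

Let us first recall two properties of the class $\frac12p_1$ of a virtual spin
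bundle. It is additive, because $BSpin$ is 3-connected. It is also independent
of the spin structure. Indeed, for the same reason a change of spin structure
shifts it by the pull-back of a class in $H^4(B\Z_2,\Z)=\Z_2$, namely of its
restriction to the kernel of $Spin\to SO$. This kernel lies in the circle with
cocharacter $(2,0,\dots,0)$. On that circle $\frac12p_1$ is twice the
generator, and so the restriction vanishes.

The structure group of the pair $(P,V_R)$ is the connected group
$(Spin(32)\times Spin(32))/\Z_2\subset Spin(64)$. Both $V_L\oplus V_R$ and
$V_R\oplus V_R$ are spin, and hence so is $\xi(P)$. The classes $\lambda(P)$
and $\frac12p_1(\xi(P))$ agree on the maximal torus of this group, and are
equal by (\ref{H4}). This is the precise meaning of (\ref{lambda}).

A closed submanifold $\Sigma\subset X$ of codimension eight with framed normal
bundle defines a collapse map $f:X\to S^8$. The charge of a $D1^+$ string on
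$\Sigma$ is $f^*\sigma$ \cite{WitK,ABS}. If $\xi(P')-\xi(P)=f^*\sigma$, then
\begin{equation}
\lambda(P')-\lambda(P)=f^*\bigl(\tfrac12p_1(\sigma)\bigr)=0\,,
\end{equation}
since $H^4(S^8,\Z)=0$. Thus (iii) implies (ii). The same conclusion holds for a
$D1^+$ string whose normal bundle is only spin, as the Thom space of the normal
bundle is 7-connected.

Conversely, suppose that (ii) holds. By (\ref{iso}) the bundles $V_L$ and
$V_L'$ are isomorphic on $X_7$, so $\xi(P')-\xi(P)$ is pulled back from
$X/X_7$. Apart from the base point this space only has cells of dimension $8$,
$9$ and $10$. Its classifying map therefore lifts to the 7-connected cover
$BO\langle8\rangle$ of $BO$. Now consider
\begin{equation}
\sigma:\ S^8\longrightarrow BO\langle8\rangle\,.
\end{equation}
The groups $\pi_8$, $\pi_9$ and $\pi_{10}$ of $S^8$ are $\Z$, $\Z_2$ and
$\Z_2$, generated by the identity, $\eta$ and $\eta^2$. As recalled in
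section~2.1, these are mapped to the generators of the corresponding groups of
$BO$. Hence $\sigma$ is an isomorphism on $\pi_i$ for $i\le10$, its homotopy
fiber is 9-connected, and every map from a complex of dimension at most ten
lifts through it. We find that
\begin{equation}
\xi(P')-\xi(P)=f^*\sigma
\end{equation}
for some $f:X\to S^8$. Taking $f$ to be smooth, the preimage of a regular value
is a framed submanifold whose collapse map is homotopic to $f$. This is (iii).

\section{Closed strings with gauge algebra $so(32)\oplus so(32)$}

We consider critical closed strings in ten flat dimensions, whose internal
conformal field theory is unitary and has a discrete spectrum. Each simple
factor of the gauge algebra is generated by left-moving or by right-moving
currents. The $so(32)$ current algebra at level $\ell$ has
\begin{equation}
c=\frac{496\,\ell}{\ell+30}\ \ge\ 16\,,
\end{equation}
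with equality only for $\ell=1$. The internal central charge is $16$ on a
bosonic side of the string, and $0$ on a supersymmetric side. The string must
therefore be bosonic, with one factor at level one on each side, and these
exhaust the central charge. The internal theory is then defined by an even
self-dual lattice that contains the two $D_{16}$ root lattices.

There are two such lattices, up to reflections (see also \cite{FLLR,BDW}). If
the lattice contains no purely left-moving vector outside $D_{16}$, it is glued
by an isometry of the discriminant groups. This fixes the vector class, and at
most exchanges the two spinor classes, so we obtain $\Lambda$. Otherwise it
contains a purely left-moving spinor, since the vector class has odd norm. It
then contains the unimodular lattice $D_{16}^+$, and is equal to
$D_{16}^+\oplus D_{16}^+$.

In the second case we replace (\ref{v}) by
\begin{equation}
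v=\Bigl((\tfrac12)^{16}\,;\ 1,1,0^{14}\Bigr)\,,\qquad v^2=4-2=2\,.
\end{equation}
For $k=4$ we have $u_L^2=3$ and $u_R^2=2$, so that $v$ becomes a root at
$\sinh\beta=\sqrt2$. Its projection onto $D_4$ is the same spinor weight as
before. The root system $D_4$ is therefore again enhanced to $D_5$ by adjoining
spinors, and the construction of section~3.2 applies without change.

\end{document}
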